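\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\oA}{\overline{A}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\nklt}{Nklt}
\DeclareMathOperator{\pnklt}{pNklt}
\DeclareMathOperator{\pnlc}{pNlc}

\title{Rational chains in the potentially non-klt locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

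\begin{document}

\begin{abstract}
Choi and Park proved that if $-(K_X+\Delta)$ is big, then $X$ is rationally connected modulo the potentially non-klt locus $V$ of $(X,\Delta)$. We prove that, moreover, two points of $V$ joined by a chain of rational curves in $X$ are joined by such a chain inside $V$. In particular, a nonempty $V$ is rationally chain connected if and only if $X$ is. The same holds when $-(K_X+\Delta)$ is only pseudoeffective, unless the pair is potentially lc and $X$ dominates a Mori fiber space with reduced log Calabi--Yau fibers. For pairs that are not potentially lc, we obtain rational connectedness modulo the smaller potentially non-lc locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties of Fano type are rationally connected (\cite{Z}, \cite{HM}). If the singularities are worse than klt, or if the anticanonical divisor is not nef, then the rational curves through a general point may only lead to a special subset. Hacon and McKernan \cite{HM} found such a subset in the non-klt locus, and Broustet and Pacienza \cite{BP} in its union with the non-nef locus. Choi and Park \cite{CP} replaced this union by the potentially non-klt locus. All of these results concern curves leading \emph{to} the special subset. Here we study the rational curves \emph{inside} it.

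We work over $\CC$.

\begin{definition}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective. For a prime divisor $E$ over $X$, let $A_\Delta(E)$ be its log discrepancy and $\sigma_E$ the numerical asymptotic order of vanishing along $E$. The \emph{potential log discrepancy} is
$$
\oA(E):=A_\Delta(E)-\sigma_E(-(K_X+\Delta)),
$$
which is the potential discrepancy of \cite{CP} plus one. The \emph{potentially non-klt locus} and the \emph{potentially non-lc locus} are
$$
\pnklt(X,\Delta):=\bigcap_{\epsilon>0}\ \bigcup_{\oA(E)\le\epsilon}\Cent_XE,
\qquad
\pnlc(X,\Delta):=\bigcup_{\oA(E)<0}\Cent_XE .
$$
The pair is \emph{potentially lc} if $\pnlc(X,\Delta)=\emptyset$.
\end{definition}

Both loci are Zariski closed (see Section \ref{sec-pnklt}). They are the usual non-klt and non-lc loci when $-(K_X+\Delta)$ is nef.

By \cite[Theorem 1.3]{CP}, if $-(K_X+\Delta)$ is big, then $X$ is rationally connected modulo $\pnklt(X,\Delta)$. If it is pseudoeffective and $\Delta\ne0$, the same theorem gives an alternative: $X$ is rationally connected modulo $\pnklt(X,\Delta)$, or else modulo each component of $\Delta$.

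For a reduced projective scheme $V$, let $R(V)$ be the set of its closed points, two points being identified if a connected chain of rational curves in $V$ contains both. Rational connectedness modulo a nonempty $V\subseteq X$ implies that $R(V)\to R(X)$ is surjective. Our main result is that this map is bijective.

\begin{theorem}[=Theorems \ref{thm-bij} and \ref{thm-mod}]\label{main1}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective, and put $V=\pnklt(X,\Delta)$.
\begin{enumerate}
\item[$(1)$] Suppose that $V\neq\emptyset$, and that $-(K_X+\Delta)$ is big or $(X,\Delta)$ is not potentially lc. Then $R(V)\to R(X)$ is bijective.
\item[$(2)$] If $(X,\Delta)$ is not potentially lc, then $X$ is rationally connected modulo $\pnlc(X,\Delta)$. If in addition $X$ is of klt type, then $R(\pnlc(X,\Delta))\to R(X)$ is bijective.
\item[$(3)$] If $(X,\Delta)$ is potentially lc, then $X$ is rationally connected modulo every irreducible component of $V$ and modulo every irreducible component of $\Delta$.
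\end{enumerate}
\end{theorem}

By (2) and (3), the first alternative of Choi and Park holds whenever $V\ne\emptyset$. In the situation of (1), $X$ is rationally chain connected if and only if $V$ is. This equivalence is proved in \cite[Proposition 6.10]{CP} for surfaces with big anticanonical divisor, and \cite[Example 6.11]{CP} is offered as a counterexample in higher dimensions. The locus in that example is in fact a rational surface, not an elliptic curve. We compute it in Example \ref{ex-cubic}.

The hypothesis in (1) cannot simply be dropped, as a smooth cubic $\Delta\subset\PP^2$ shows. Our second theorem says that a reduced anticanonical divisor is present in every failure. For a dominant rational map $X\dashrightarrow Y$ and a prime divisor $P$ on $Y$, put
$$
\oA(P):=\inf\{\oA(E)/e \mid \ord_E|_{\CC(Y)}=e\cdot\ord_P,\ e\ge1\}.
$$

\begin{theorem}[=Theorem \ref{thm-exc}]\label{main2}
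Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective and $V=\pnklt(X,\Delta)\ne\emptyset$. Suppose that $R(V)\to R(X)$ is not bijective. Then $(X,\Delta)$ is potentially lc, and for every $\epsilon>0$ there exist a composite $X\dashrightarrow Y$ of birational maps and Mori fiber spaces, a Mori fiber space $Y\to Z$, and a reduced divisor $S$ on $Y$ such that
$$
(Y,S)\text{ is lc},\qquad K_Y+S\equiv_Z0,\qquad \oA(P)<\epsilon\ \text{ for each component $P$ of $S$}.
$$
\end{theorem}

This condition is necessary for failure but not sufficient (Example \ref{ex-sharp}). We do not know whether the klt type assumption in Theorem \ref{main1} (2) can be removed.

We now recall the closest earlier results on the locus itself. Nadel \cite{Nad} showed that one-dimensional multiplier ideal subschemes of Fano manifolds are trees of rational curves. For \emph{log canonical} Fano pairs, unions of lc centers are rationally chain connected by Fujino and Liu \cite{FL} (see also \cite{Fu1}). Their proof uses subadjunction, which is not available on the non-lc locus. For connected components in place of rational chains, and nef $-(K_X+\Delta)$, the analog of our theorems is the connectedness principle of Birkar \cite{Bi} and Filipazzi and Svaldi \cite{FS}.

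The proofs rest on the following refinement of the Koll\'ar--Shokurov connectedness theorem.

\begin{proposition}[=Proposition \ref{prop-key} (1)]
Let $(X,\Delta)$ be a pair and $\pi:X\to T$ a contraction with $-(K_X+\Delta)$ $\pi$-ample. For every closed subset $T_0\subseteq\pi(\nklt(X,\Delta))$, the map
$$
R(\nklt(X,\Delta)\cap\pi^{-1}T_0)\longrightarrow R(\pi^{-1}T_0)
$$
is bijective.
\end{proposition}

We prove it by following the non-klt locus through a minimal model program whose steps are all positive on that locus. This technique, as well as induction along Mori fiber spaces, comes from work on connectedness, dual complexes and Witt vector cohomology (\cite{KX}, \cite{Bi}, \cite{FS}, \cite{NT}, \cite{Nak}). To pass to potential discrepancies we use the diminished multiplier ideals of \cite{Ha} and \cite{Le}. We also use Xu's theorem on quasi-monomial valuations \cite{Xu}, which was applied to potential discrepancies in \cite{CJKL}.

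Section \ref{sec-prelim} fixes notation and lists the known results that we need. Section \ref{sec-nklt} treats the usual non-klt locus. In Section \ref{sec-pnklt} we realize the two potential loci as non-klt loci of suitable pairs. Sections \ref{sec-main} and \ref{sec-exc} contain the proofs of Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Pairs}
Our terminology is that of \cite{KM} and \cite{CP}. In a \emph{pair} $(X,\Delta)$, the variety $X$ is normal and projective, $\Delta$ is an effective $\R$-divisor, and $K_X+\Delta$ is $\R$-Cartier. In a \emph{sub-pair}, $\Delta$ need not be effective. We write $A_X$ for $A_\Delta$ when $\Delta=0$. The orders of an $\R$-Cartier divisor $D$ and of an ideal $\mf a$ along $E$ are written $E(D)$ and $E(\mf a)$. We say that $X$ is \emph{of klt type} if $(X,\Delta_0)$ is klt for some $\Delta_0$.

Every pair has a \emph{dlt modification} $f:Y\to X$ (\cite[Theorem 3.10]{Fu2}). We only use that $Y$ is $\Q$-factorial and klt, and that $K_Y+\Delta_Y=f^*(K_X+\Delta)$ with $\Delta_Y\ge0$. The two pairs define the same function $\oA$.

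A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibers. A contraction $g:Y\to Z$ is \emph{of Fano type} if $-(K_Y+\Theta)$ is $g$-nef and $g$-big for some klt boundary $\Theta$. If $Y$ is also $\Q$-factorial, then it is a Mori dream space over $Z$ (\cite[Corollary 1.3.2]{BCHM}). Thus, over $Z$, pseudoeffective divisors are $\R$-linearly equivalent to effective ones, every divisor has a terminating minimal model program (MMP), and only finitely many Mori fiber spaces arise from these programs.

\subsection{Valuations}
Given $X$, fix a resolution $W\to X$ and put $A:=A_W$. Then $A(E)\ge1$ for all $E$. For each $\R$-Cartier divisor $D$ on a projective birational model of $X$, there is a constant $C$ with $|E(D)|\le CA(E)$ for all $E$. Hence $|A_\Delta|\le CA$ for each sub-pair, and changing $W$ changes $A$ only by bounded factors. If the sub-pair is klt, then $A_\Delta\ge cA$ for some $c>0$.

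We say that functions $\phi_j$ on divisors over $X$ converge \emph{uniformly} to $\phi$ if $|\phi_j-\phi|\le\eta_jA$ for some positive numbers $\eta_j\to0$.

Log discrepancies extend to real valuations (\cite{JM}, \cite{BFFU}). A quasi-monomial valuation can be written as a monomial valuation $v_\alpha$ at a stratum of a log resolution, where $\alpha\in\R^r_{>0}$ has $\Q$-linearly independent entries. For every pair $(X,\Theta)$, the function $\beta\mapsto A_\Theta(v_\beta)$ is homogeneous and convex on $\R^r_{>0}$, since the order of an effective divisor is concave in $\beta$. Primitive integral vectors $\beta$ correspond to prime divisors over $X$.

\begin{lemma}\label{lem-val}
Let $Y$ be $\Q$-factorial and klt, and let $y\in Y$ be a scheme point other than the generic point.
\begin{enumerate}
\item[$(1)$] The valuations $v$ centered at $y$ with $v(\mf m_y)=1$ and $A_Y(v)\le M$ form a compact set, on which $A_Y$ is lower semicontinuous.
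\item[$(2)$] For each such $v$ there is a quasi-monomial valuation $w$ centered at $y$ with $A_Y(w)\le A_Y(v)$ and $w\ge v$ on $\mc O_{Y,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map a neighborhood of $y$ to an affine space so that $\overline{\{y\}}$ is dominant and generically finite over it. Passing to the geometric generic fiber preserves log discrepancies and quasi-monomiality, so we may assume that $y$ is closed. For (1), see \cite[Proposition 5.9]{JM} and \cite[Theorem 3.1]{BFFU}. For (2), let $\mf a_\bullet$ be the sequence of valuation ideals of $v$. Its log canonical threshold is at most $A_Y(v)$, and by \cite[Theorem 1.1]{Xu} it is computed by a quasi-monomial valuation $w$. Normalize $w(\mf a_\bullet)=1$. Then $A_Y(w)\le A_Y(v)$. Also $w\ge v$, because $h^k\in\mf a_{\lfloor kv(h)\rfloor}$ for all nonzero $h\in\mc O_{Y,y}$ and all $k$.
\end{proof}

\subsection{Rational connectedness}
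As in \cite{CP}, $X$ is \emph{rationally connected modulo} a nonempty closed set $V$ if some irreducible component of $V$ is joined to every general point of $X$ by a rational curve. A reduced projective scheme $V$ is \emph{rationally chain connected} if $R(V)$ is a single point.

\begin{definition}
A morphism $p:Y\to X$ of reduced projective schemes is a \emph{chain equivalence} if $R(Y)\to R(X)$ is bijective. It is a \emph{chain fibration} if all its fibers are rationally chain connected and every morphism $\PP^1\to X$ lifts to $Y$.
\end{definition}

A chain fibration is a chain equivalence, and its restriction over any closed subset of $X$ is again a chain fibration.

\begin{theorem}[{\cite[Corollaries 1.4 and 1.10 of the arXiv version]{HM}}]\label{thm-HM}
A contraction of Fano type has rationally chain connected fibers and has a section over the normalization of every curve in the base. In particular, over a projective base it is a chain fibration.
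\end{theorem}

\begin{lemma}\label{lem-glue}
Let $p:Y\to X$ be a surjective morphism of reduced projective schemes and $V\subseteq X$ a closed subset. Suppose that the fibers over $X\setminus V$ are rationally chain connected, and that every morphism $\PP^1\to X$ with image not in $V$ lifts to $Y$. If $p^{-1}V\hookrightarrow Y$ is a chain equivalence, then so is $V\hookrightarrow X$.
\end{lemma}

\begin{proof}
Surjectivity is clear. For $x\in X$, choose $y\in p^{-1}(x)$ and a point $y'\in p^{-1}V$ equivalent to $y$ in $Y$. Let $r(x)\in R(V)$ be the class of $p(y')$. It does not depend on $y'$, by the injectivity of $R(p^{-1}V)\to R(Y)$. It does not depend on $y$ either: if $x\in V$, it is the class of $x$, and otherwise $p^{-1}(x)$ is rationally chain connected. A rational curve in $X$ lies in $V$ or lifts to $Y$, so $r$ is constant on it. Thus $r$ induces a left inverse of $R(V)\to R(X)$.
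\end{proof}

\begin{lemma}\label{lem-dlt}
Let $(Y,B)$ be a $\Q$-factorial dlt pair, $S=\lfloor B\rfloor$, and $g:Y\to Z$ a contraction with $-(K_Y+B)$ $g$-ample. Then $g$ and $S\to g(S)$ are chain fibrations.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. The pair $(Y,B-\eta S)$ shows that $g$ is of Fano type. For a component $S_1$ of $S$, the pair $(Y,B-\eta(S-S_1))$ is plt and its log canonical divisor is $g$-antiample. By the connectedness theorem \cite[Theorem 17.4]{Ko+}, both $S_1\to g(S_1)$ and $S\to g(S)$ have connected fibers.

Let $S_1\to T_1\to g(S_1)$ be the Stein factorization. The first map is of Fano type by adjunction. The second is finite and bijective, so in characteristic zero every morphism from $\PP^1$ lifts along it. Hence $S_1\to g(S_1)$ is a chain fibration. Now each fiber of $S\to g(S)$ is a connected finite union of rationally chain connected closed sets, and each irreducible curve in $g(S)$ lies in some $g(S_1)$.
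\end{proof}

\section{Non-klt locus}\label{sec-nklt}

In this section we compare a pair with its usual non-klt locus. The first lemma provides the minimal model program that we follow.

\begin{lemma}\label{lem-mmp}
Let $(Y,B)$ be a $\Q$-factorial klt pair with $B$ big and $K_Y+B\sim_\R H-G$, where $H$ is semiample and $G\ge0$. Suppose that $K_Y+B$ is not pseudoeffective and that $K_Y+B+\lambda H$ is nef for some $\lambda>0$.
\begin{enumerate}
\item[$(1)$] There is a $(K_Y+B)$-MMP ending with a Mori fiber space in which every extremal ray, including the last, is positive on the transform of $G$.
\item[$(2)$] There is a component $G_1$ of $G$ such that every normal projective variety $X$ birational to $Y$ is rationally connected modulo $\Cent_XG_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the MMP with scaling of a general effective divisor $\R$-linearly equivalent to $\lambda H$. It ends with a Mori fiber space $Y'\to Z$ by \cite[Corollary 1.4.2]{BCHM}. Each ray is negative on the transform of $H-G$ and positive on that of $H$. This gives (1).

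In particular, some component $G_1$ of $G$ dominates $Z$. Take a common resolution of $X$ and $Y'$. Its general fiber over $Z$ meets the transform of $G_1$, and it is smooth and rationally connected by \cite{Z}. Any two points of such a fiber lie on a rational curve (\cite[Theorem IV.3.9]{Ko}). Mapping these curves to $X$ gives (2).
\end{proof}

\begin{proposition}\label{prop-key}
Let $(X,\Delta)$ be a pair with $V=\nklt(X,\Delta)\ne\emptyset$.
\begin{enumerate}
\item[$(1)$] Let $\pi:X\to T$ be a contraction with $-(K_X+\Delta)$ $\pi$-ample, and let $T_0\subseteq\pi(V)$ be closed. Then $V\cap\pi^{-1}T_0\hookrightarrow\pi^{-1}T_0$ is a chain equivalence.
\item[$(2)$] Let $E_0$ be a prime divisor on a resolution $\nu:X'\to X$. Let $H$ be an ample $\R$-divisor such that $H-(K_X+\Delta)$ is ample and $\nu^*H+A_\Delta(E_0)E_0$ is not pseudoeffective. Then $V\hookrightarrow X$ is a chain equivalence, and $X$ is rationally connected modulo $V$.
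\end{enumerate}
\end{proposition}

\begin{proof}
Put $H=0$ in case (1), and let $T=T_0$ be a point in case (2). In both cases $D:=H-(K_X+\Delta)$ is ample over $T$.

\medskip
\emph{Step 1: a model on which $V$ becomes a divisor.}
Take a log resolution $\mu:W\to X$ of $(X,\Delta)$ and of the ideal $\mc I_V$, with an effective exceptional divisor $F$ such that $-F$ is $\mu$-ample. Write $\mc I_V\mc O_W=\mc O_W(-Q)$ and $K_W+\Delta_W=\mu^*(K_X+\Delta)$. For small $\epsilon>0$, the divisor $\mu^*D-\epsilon(Q+F)$ is ample over $T$. Let $M$ be a general effective divisor with small coefficients that is $\R$-linearly equivalent to it over $T$. Write
$$
\Delta_W+\epsilon(Q+F)+M=B_W+G_W-P_W ,
$$
where $B_W$ is obtained by truncating all coefficients to $[0,1]$, and $G_W,P_W\ge0$ have no common component. Then $P_W$ is $\mu$-exceptional and
$$
K_W+B_W\sim_{\R,T}\mu^*H+P_W-G_W .
$$
The components of $\Delta_W$ with coefficient at least one lie in $\Supp Q$. As $\epsilon$ is small, their union is $\Supp G_W=\lfloor B_W\rfloor$. Since $B_W\ge M$, there is a klt boundary $B_W'\sim_{\R,T}B_W$ that is big over $T$. We use it and its transforms whenever we apply \cite{BCHM} or Lemma \ref{lem-mmp}.

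Run a $(K_W+B_W)$-MMP over $X$ with scaling. It ends with $f:Y\to X$, where $(Y,B)$ is $\Q$-factorial dlt and $K_Y+B$ is $f$-semiample. Here $B,G,P$ denote the transforms of $B_W,G_W,P_W$. Since $P-G$ is $f$-nef, the negativity lemma \cite[Lemma 3.39]{KM} gives $P=0$. It also shows that
$$
S:=\Supp G=\lfloor B\rfloor
$$
is a union of fibers of $f$. The divisors $K_Y+B+G$ and $K_W+B_W+G_W-P_W$ are pullbacks of the same divisor on $X$. As $(Y,B)$ is lc, every divisor $E$ over $X$ satisfies
\begin{equation}\label{eq-G}
E(G)\ge -A_\Delta(E)+\epsilon E(Q).
\end{equation}
Thus $E(G)>0$ for every non-klt place $E$ of $(X,\Delta)$, and so $V\subseteq f(S)$. The reverse inclusion is clear. Therefore
$$
S=f^{-1}V\qquad\text{and}\qquad K_Y+B\sim_{\R,T}f^*H-G .
$$
Over $X\setminus V$, the pair $(Y,B)$ is klt and $K_Y+B$ is $f$-trivial, so $f$ is of Fano type there. By Theorem \ref{thm-HM} and Lemma \ref{lem-glue}, it suffices to show that $S\hookrightarrow Y$ becomes a chain equivalence after restriction over $T_0$.

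\medskip
\emph{Step 2: the program.}
There is a terminating $(K_Y+B)$-MMP over $T$,
$$
Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_k,
$$
all of whose rays are positive on the transforms $G_i$ of $G$. In case (1), any MMP with scaling of an ample divisor will do, since $K_Y+B\sim_{\R,T}-G$. In case (2), inequality \eqref{eq-G} for $E_0$ shows that $f^*H-G$ is not pseudoeffective. Moreover $K_Y+B+\lambda f^*H$ is nef for $\lambda\gg0$. So Lemma \ref{lem-mmp} applies. It also shows that $X$ is rationally connected modulo $V$.

Each $(Y_i,B_i)$ is $\Q$-factorial dlt, and $S_i:=\lfloor B_i\rfloor=\Supp G_i$. Write a step as
$$
Y_i\xrightarrow{\ g\ }Z_i\xleftarrow{\ g^+}Y_{i+1},
$$
where $g^+$ is the identity if $g$ is divisorial. We claim that
\begin{equation}\label{eq-step}
S_{i+1}=(g^+)^{-1}g(S_i),\quad\text{and $g^+$ is an isomorphism over } Z_i\setminus g(S_i).
\end{equation}
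If $g$ contracts a divisor $E$, then $g^*G_{i+1}=G_i+cE$ with $c>0$, so $S_{i+1}=g(S_i)\cup g(E)$. Since $G_i$ is $g$-ample, $S_i$ meets every positive-dimensional fiber, and hence $g(E)\subseteq g(S_i)$. For a flip, $g(S_i)=g^+(S_{i+1})$ because both maps are small. Moreover $-G_{i+1}$ is $g^+$-ample, so $S_{i+1}$ contains the exceptional locus of $g^+$. This proves \eqref{eq-step}. In particular, every $S_i$ has image $\pi(V)$ in $T$.

\medskip
\emph{Step 3: descending induction.}
We show that $S_i\hookrightarrow Y_i$ is a chain equivalence over $T_0$, starting with $i=k$.

Suppose that the program ends with a Mori fiber space $Y_k\to Z$. Then $S_k$ maps onto $Z$. By Lemma \ref{lem-dlt}, both $S_k\to Z$ and $Y_k\to Z$ are chain fibrations, and the assertion follows. Otherwise $-G_k$ is nef over $T$. The fibers of $Y_k\to T$ are connected, so each fiber meeting $S_k$ is contained in it. Thus $S_k$ and $Y_k$ coincide over $T_0$.

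Assume the assertion for $i+1$. By \eqref{eq-step} and Lemma \ref{lem-glue}, the inclusion $g(S_i)\hookrightarrow Z_i$ is a chain equivalence over $T_0$. By Lemma \ref{lem-dlt}, $S_i\to g(S_i)$ and $Y_i\to Z_i$ are chain fibrations. This gives the assertion for $i$.
\end{proof}

\section{Potentially non-klt locus}\label{sec-pnklt}

In this section we produce pairs to which Proposition \ref{prop-key} applies. We isolate the property of $\oA$ that is needed, since in Section \ref{sec-exc} it will be passed to the base of a fibration.

\begin{definition}
A function $a$ on the prime divisors over a normal projective variety $X$ is a \emph{limit function on $X$} if there are pairs $(X,\Delta_j)$ such that
$$
K_X+\Delta_j\to0\ \text{ in }N^1(X)_\R,\qquad |A_{\Delta_j}-a|\le\eta_jA,\qquad 0<\eta_j\to0 .
$$
\end{definition}

We keep the notation $\Delta_j,\eta_j$ throughout. The inequality $|A_{\Delta_j}-A_{\Delta_k}|\le(\eta_j+\eta_k)A$ says that two sub-pairs on $W$ are lc, so it holds for all valuations of finite log discrepancy. We extend $a$ to these valuations by taking the limit.

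\begin{lemma}\label{lem-approx}
If $L=-(K_X+\Delta)$ is pseudoeffective, then $\oA$ is a limit function on $X$.
\end{lemma}

\begin{proof}
We use the construction of \cite{Ha} and \cite{Le} on the resolution $\mu:W\to X$. For an effective $\R$-divisor $\Gamma$ on $W$, the multiplier ideal satisfies
$$
E(\Gamma)-A(E)\le E(\mc J(\Gamma))\le E(\Gamma).
$$
The first inequality is the definition. The second follows by letting $k\to\infty$ in $\mc O_W(-\lceil k\Gamma\rceil)\subseteq\mc J(k\Gamma)\subseteq\mc J(\Gamma)^k$, where the last inclusion is subadditivity (\cite[Theorem 9.5.20]{La}). For a big class $\alpha$, let $\mc J(\alpha)$ be the sum of the ideals $\mc J(\Gamma)$ over all effective $\Gamma\equiv\alpha$. Then
$$
\sigma_E(\alpha)-A(E)\le E(\mc J(\alpha))\le\sigma_E(\alpha).
$$

Fix a very ample divisor $H_0$ on $W$. By Nadel vanishing and Castelnuovo--Mumford regularity, there is an ample divisor $H_1$ such that, with $M_j=\lfloor j\mu^*L\rfloor+H_1$, the sheaf
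$$
\mc J(j\mu^*L+\epsilon H_0)\otimes\mc O_W(M_j)
$$
is globally generated for all $j\ge1$ and $0<\epsilon<1$. For fixed $j$, these ideals decrease as $\epsilon\to0$ and are determined by subspaces of $H^0(W,M_j)$. So they stabilize to an ideal $\mf b_j$, and
$$
j\sigma_E(L)-A(E)\le E(\mf b_j)\le j\sigma_E(L).
$$
Let $\Gamma_j$ be the divisor of a general section of $\mf b_j\otimes\mc O_W(M_j)$. Its moving part on a log resolution of $\mf b_j$ is smooth. Hence $E(\mf b_j)\le E(\Gamma_j)\le E(\mf b_j)+A(E)$ for all $E$.

Choose an ample Cartier divisor $H$ on $X$ with $\mu^*H\sim H_1+F$ and $F\ge0$. The divisor $\Gamma_j+\{j\mu^*L\}+F$ is linearly equivalent to $\mu^*(jL+H)$. It therefore equals $j\mu^*D_j$ for an effective $\R$-Cartier divisor $D_j\sim_\R L+\frac1jH$. By the inequalities above, $|E(D_j)-\sigma_E(L)|\le\frac CjA(E)$, with $C$ independent of $j$ and $E$. Take $\Delta_j=\Delta+D_j$.
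\end{proof}

\begin{lemma}\label{lem-closed}
Let $a$ be a limit function on $X$, and let $Z_\delta$ be the union of the centers on $X$ of the divisors $E$ with $a(E)\le\delta A(E)$. There are $\delta_0\in(0,1)$ and a closed set $V$ such that $Z_\delta=V$ for $0<\delta\le\delta_0$. Moreover, for some $q>0$ and all $E$,
\begin{equation}\label{eq-coercive}
a(E)\ge\tfrac{\delta_0}{4}A(E)-qE(\mc I_V).
\end{equation}
\end{lemma}

\begin{proof}
For $\delta<1$, the function $A_{\Delta_j}-\delta A$ is $1-\delta$ times the log discrepancy of a sub-pair on $W$. So the union $Z_{j,\delta}$ of the centers of the divisors on which it is nonpositive is closed. If $\eta_j\le\delta<\frac12$, then $Z_\delta\subseteq Z_{j,2\delta}\subseteq Z_{3\delta}$. The first assertion follows because $X$ is Noetherian.

Fix $j$ with $\eta_j\le\delta_0/4$, and put $\phi=A_{\Delta_j}-\frac{\delta_0}2A$. Then $\phi(E)>0$ unless $\Cent_XE\subseteq V$. On a log resolution of $\mc I_V$ and of the sub-pair defining $\phi$, we see that $\phi(E)+qE(\mc I_V)\ge0$ for all $E$ once $q$ is large. Finally, $a\ge\phi+\frac{\delta_0}4A$.
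\end{proof}

We denote this closed set by $V_X(a)$. The same proof defines $V_{X'}(a)$ on every normal projective birational model $X'$. A birational morphism $X'\to X''$ maps $V_{X'}(a)$ onto $V_{X''}(a)$.

A \emph{witness} of an irreducible component of $V_X(a)$ is a quasi-monomial valuation $w$, centered at its generic point, with $a(w)\le0$. The next lemma is a local variant of \cite[Theorem 1.1]{CJKL}, combined with the Diophantine approximation used in \cite{LX}.

\begin{lemma}\label{lem-witness}
Let $a$ be a limit function on a $\Q$-factorial klt variety $Y$. Every irreducible component $V'$ of $V_Y(a)$ has a witness $w$. Moreover, for each $\epsilon>0$ there are prime divisors $E_1,\dots,E_r$ over $Y$, with center $V'$ and $a(E_k)<\epsilon$, such that every pair $(Y,\Theta)$ with $A_\Theta(E_k)<0$ for all $k$ satisfies $A_\Theta(w)<0$.
\end{lemma}

\begin{proof}
Let $y$ be the generic point of $V'$. For $0<\delta\le\delta_0/8$ there is a divisor $E$ with center $V'$ and $a(E)\le\delta A(E)$. By \eqref{eq-coercive}, $A(E)\le(8q/\delta_0)E(\mf m_y)$. Hence the infimum of $a$ over a suitable compact set as in Lemma \ref{lem-val} (1) is at most zero. On that set,
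$$
a(v)=A_Y(v)-\lim_j v(\Delta_j)
$$
is lower semicontinuous, because the limit is uniform. So $a(v)\le0$ for some $v$. Let $w$ be given by Lemma \ref{lem-val} (2). Then $w(\Delta_j)\ge v(\Delta_j)$ for all $j$, and thus $a(w)\le0$.

Write $w=v_\alpha$ with $\Q$-linearly independent weights. The function $\beta\mapsto a(v_\beta)$ is finite, convex and homogeneous, so it is Lipschitz on a conical neighborhood of $\alpha$. By Kronecker's theorem, $\alpha$ is a positive combination of integral vectors $u_1,\dots,u_r$ in this neighborhood whose distances to the ray $\R_{>0}\alpha$ are as small as we like. We may therefore assume that $a(v_{u_k})<\epsilon$, and this persists when $u_k$ is replaced by its primitive vector. Let $E_k$ be the corresponding divisor. The last assertion follows from the convexity of $\beta\mapsto A_\Theta(v_\beta)$.
\end{proof}

\begin{proposition}\label{prop-pnklt}
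If $-(K_X+\Delta)$ is pseudoeffective, then $\pnklt(X,\Delta)=V_X(\oA)$. Each irreducible component of this set has a witness, and for each $\epsilon>0$ it is the center of a divisor $E$ with $\oA(E)<\epsilon$.
\end{proposition}

\begin{proof}
Since $A\ge1$, we have $\pnklt(X,\Delta)\subseteq V_X(\oA)$. On a dlt modification $Y\to X$, the function $\oA$ is a limit function by Lemma \ref{lem-approx}. Each component of $V_X(\oA)$ is the image of a component of $V_Y(\oA)$. Lemma \ref{lem-witness} gives the witnesses and the divisors, and hence the reverse inclusion.
\end{proof}

\begin{lemma}\label{lem-perturb}
Let $a$ be a limit function on $X$ such that the components of $V=V_X(a)$ have witnesses $w_1,\dots,w_l$.
\begin{enumerate}
\item[$(1)$] The pairs $(X,\Delta_j)$ can be chosen with $\nklt(X,\Delta_j)=V$.
\item[$(2)$] Let $\pi:X\to T$ be a contraction, and let $(X,\Theta)$ be a pair with $-(K_X+\Theta)$ $\pi$-ample and $A_\Theta(w_i)\le0$ for all $i$. Then $V\hookrightarrow\pi^{-1}\pi(V)$ is a chain equivalence.
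\end{enumerate}
\end{lemma}

\begin{proof}
Fix an effective Cartier divisor $\Gamma$ containing $V$. Put
$$
\Delta_j'=(1-s)\Delta_j+s\Theta+\sqrt{\eta_j}\,\Gamma,
$$
where $s=0$ in (1), and $s>0$ is small and fixed in (2). For $j\gg0$,
$$
A_{\Delta_j'}(w_i)\le\eta_jA(w_i)-\sqrt{\eta_j}\,w_i(\Gamma)<0 ,
$$
so $V\subseteq\nklt(X,\Delta_j')$. If $\Cent_XE\not\subseteq V$, then $a(E)>\delta_0A(E)$, and so
$$
A_{\Delta_j'}(E)\ge\bigl((1-s)\delta_0-\eta_j-Cs-C\sqrt{\eta_j}\bigr)A(E)>0 .
$$
Here $C$ depends only on $\Theta$ and $\Gamma$. Thus $\nklt(X,\Delta_j')=V$ for $j\gg0$, which proves (1). In (2), $K_X+\Delta_j'$ converges to $s(K_X+\Theta)$, so it is $\pi$-antiample for $j\gg0$. Apply Proposition \ref{prop-key} (1).
\end{proof}

For the potentially non-lc locus, we perturb in the opposite direction.

\begin{proposition}\label{prop-pnlc}
Suppose that $-(K_X+\Delta)$ is pseudoeffective and $X$ is of klt type. There are pairs $(X,\Theta_j)$ such that $K_X+\Theta_j\to0$, $A_{\Theta_j}\to\oA$ uniformly, and $\nklt(X,\Theta_j)=\pnlc(X,\Delta)$.
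\end{proposition}

\begin{proof}
Let $(X,\Delta_0)$ be klt, with $A_{\Delta_0}\ge cA$. For $\Delta_j$ as in Lemma \ref{lem-approx} and $j\gg0$, put $\Theta_j=(1-\sqrt{\eta_j})\Delta_j+\sqrt{\eta_j}\,\Delta_0$. The two convergence statements are clear, and
$$
A_{\Theta_j}\ge(1-\sqrt{\eta_j})\oA+(c\sqrt{\eta_j}-\eta_j)A .
$$
Hence, for $j\gg0$, the set $N_j=\nklt(X,\Theta_j)$ is a finite union of centers of divisors with $\oA<0$. Conversely, each such center lies in $N_j$ for all large $j$. After passing to a subsequence, the $N_j$ increase and their union is $\pnlc(X,\Delta)$.

Let $H$ be very ample and $n=\dim X$. For $j\gg0$, the divisor $H-(K_X+\Theta_j)$ is ample, so $\mc J(X,\Theta_j)\otimes\mc O_X((n+1)H)$ is globally generated by Nadel vanishing. Thus $N_j$ is the zero set of $H^0(X,\mc I_{N_j}((n+1)H))$. These vector spaces decrease with $j$, so the $N_j$ stabilize.
\end{proof}

Applying this on a dlt modification shows that $\pnlc(X,\Delta)$ is closed for arbitrary $X$.

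\section{Rational connectedness of the potentially non-klt locus}\label{sec-main}

We now prove Theorem \ref{main1}, beginning with the statements on chains.

\begin{theorem}\label{thm-bij}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective. The inclusion $V\hookrightarrow X$ is a chain equivalence in each of the following cases:
\begin{enumerate}
\item[$(1)$] $V=\pnklt(X,\Delta)\ne\emptyset$ and $-(K_X+\Delta)$ is big;
\item[$(2)$] $V=\pnklt(X,\Delta)$ and $(X,\Delta)$ is not potentially lc;
\item[$(3)$] $V=\pnlc(X,\Delta)\ne\emptyset$ and $X$ is of klt type.
\end{enumerate}
In cases $(2)$ and $(3)$, $X$ is also rationally connected modulo $V$.
\end{theorem}

\begin{proof}
In case (1), write $-(K_X+\Delta)\sim_\R H+N$ with $H$ ample and $N\ge0$, and put $\Theta=\Delta+N$. Then $-(K_X+\Theta)$ is ample. Since $E(N)\ge\sigma_E(-(K_X+\Delta))$, we have $A_\Theta\le\oA$ on divisors, and by continuity on quasi-monomial valuations. Apply Proposition \ref{prop-pnklt} and Lemma \ref{lem-perturb} (2), with $T$ a point.

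In cases (2) and (3) there are pairs $(X,\Theta_j)$ with
$$
\nklt(X,\Theta_j)=V,\qquad K_X+\Theta_j\to0,\qquad A_{\Theta_j}\to\oA .
$$
They come from Proposition \ref{prop-pnklt} and Lemma \ref{lem-perturb} (1) in case (2), and from Proposition \ref{prop-pnlc} in case (3). Choose a prime divisor $E_0$ on a resolution $\nu:X'\to X$ and $c>0$ with $\oA(E_0)<-c$. The pseudoeffective cone is closed and does not contain $-cE_0$. So $\nu^*H-cE_0$ is not pseudoeffective for some small ample $\R$-divisor $H$. For $j\gg0$, the divisor $H-(K_X+\Theta_j)$ is ample and $A_{\Theta_j}(E_0)<-c$. Now apply Proposition \ref{prop-key} (2).
\end{proof}

\begin{theorem}\label{thm-mod}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective.
\begin{enumerate}
\item[$(1)$] If $(X,\Delta)$ is not potentially lc, then $X$ is rationally connected modulo $\pnlc(X,\Delta)$.
\item[$(2)$] If $(X,\Delta)$ is potentially lc, then $X$ is rationally connected modulo $\Cent_XE$ for every $E$ with $\oA(E)<1$. These centers include all irreducible components of $\pnklt(X,\Delta)$ and of $\Delta$.
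\end{enumerate}
\end{theorem}

\begin{proof}
Both statements descend from a dlt modification, so we may assume that $X$ is $\Q$-factorial and klt. Then (1) is contained in Theorem \ref{thm-bij}.

In (2), the pairs $(X,\Theta_j)$ of Proposition \ref{prop-pnlc} are klt, and $A_{\Theta_j}(E)<1-c$ for some $c>0$ and all $j\gg0$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model $Y\to X$ extracting exactly $E$. We take $Y=X$ if $E$ is a divisor on $X$. The crepant pullbacks $(Y,\Theta_j')$ are klt, with $\Theta_j'\ge cE$ and $K_Y+\Theta_j'\to0$.

Choose an ample $\R$-divisor $H$ on $Y$ with $H-cE$ not pseudoeffective. For $j\gg0$, let $M$ be a general effective divisor $\R$-linearly equivalent to the ample divisor $H-(K_Y+\Theta_j')$. Then $B=\Theta_j'-cE+M$ is a big klt boundary with $K_Y+B\sim_\R H-cE$, and Lemma \ref{lem-mmp} (2) applies. The last sentence follows from Proposition \ref{prop-pnklt} and from $\oA\le A_\Delta$.
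\end{proof}

\begin{corollary}\label{cor-rcc}
In each case of Theorem \ref{thm-bij}, $X$ is rationally chain connected if and only if $V$ is. If $X$ is smooth, then $V$ meets a very general fiber of the maximal rationally connected fibration in a nonempty rationally chain connected set.
\end{corollary}

\begin{proof}
The first assertion is immediate. For the second, a very general fiber is exactly one class in $R(X)$.
\end{proof}

For instance, the non-klt locus of a pair $(\PP^n,\Delta)$ with $\deg\Delta<n+1$ is empty or rationally chain connected, however singular $\Delta$ is.

\begin{example}\label{ex-cubic}
We revisit \cite[Example 6.11]{CP}. Let $X$ be the blow-up of $\PP^n$, $n\ge3$, at twelve points of a smooth plane cubic. Let $H$ be the pullback of a hyperplane, $F$ the sum of the exceptional divisors, and $P$ the strict transform of the plane. We claim that $\pnklt(X,0)=P$.

The divisor $-K_X\sim2H+(n-1)(H-F)$ is big and has no base points outside $P$, so $\pnklt(X,0)\subseteq P$. Put $h=H|_P$ and $e=F|_P$. The normal bundle of $P$ is $\mc O_P(h-e)^{\oplus(n-2)}$. The class $4h-e$ is nef, because it is the sum of $h$ and the cubic and has degree zero on the cubic. If a member of $|-mK_X|$ has multiplicity $k$ along $P$, then $-mK_X|_P-k(h-e)$ is effective. Intersecting with $4h-e$ gives
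$$
-8m(n-2)+8k\ge0 .
$$
So $\sigma_E(-K_X)\ge n-2=A_X(E)$ for the divisor $E$ obtained by blowing up $P$. Hence $\oA(E)\le0$, which proves the claim. The surface $P$ is rational, in agreement with Corollary \ref{cor-rcc}.
\end{example}

\section{Potentially lc pairs}\label{sec-exc}

It remains to consider potentially lc pairs for which $-(K_X+\Delta)$ is not big. We start with examples.

\begin{example}\label{ex-sharp}
Let $(X,\Delta)$ be $\PP^1$ with two points, or $\PP^2$ with a smooth cubic. Then $K_X+\Delta\sim0$ and $\pnklt(X,\Delta)=\Delta$, and $\Delta\hookrightarrow X$ is not a chain equivalence. The conclusion of Theorem \ref{main2} holds with $(Y,S)=(X,\Delta)$ and $Z$ a point. It also holds for a triangle of lines in $\PP^2$, although the inclusion of the triangle is a chain equivalence.
\end{example}

The next two lemmas allow us to change the birational model and to pass to the base of a Mori fiber space. In both, $a$ is a limit function on a $\Q$-factorial klt variety $Y$, and $V=V_Y(a)$.

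\begin{lemma}\label{lem-vertical}
Let $g:Y\to Z$ be a contraction with $-K_Y$ $g$-big and $g(V)\ne Z$. Then $V\hookrightarrow g^{-1}g(V)$ is a chain equivalence. If $g$ is of Fano type, then $V\hookrightarrow Y$ is a chain equivalence if and only if $g(V)\hookrightarrow Z$ is.
\end{lemma}

\begin{proof}
Choose $\Theta_0\ge0$ with $-(K_Y+\Theta_0)$ $g$-ample, and an effective Cartier divisor $D$ on $Z$ containing $g(V)$. For $k\gg0$, the pair $(Y,\Theta_0+kg^*D)$ has negative log discrepancy at the witnesses given by Lemma \ref{lem-witness}. The first assertion follows from Lemma \ref{lem-perturb} (2). The second follows from the first and Theorem \ref{thm-HM}.
\end{proof}

For a contraction $g:Y\to Z$ and a prime divisor $P$ over $Z$, let $(g_*a)(P)$ be the infimum of $a(v)$ over all valuations $v=c\cdot\ord_E$ that extend $\ord_P$.

\begin{lemma}\label{lem-descent}
Let $g:Y\to Z$ be a Mori fiber space with $g(V)\ne Z$. Then $g_*a$ is a limit function on $Z$, and $V_Z(g_*a)=g(V)$.
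\end{lemma}

\begin{proof}
Let $A'$ be the log discrepancy of a fixed resolution of $Z$. We may take the $\Delta_j$ rational. Since $\rho(Y/Z)=1$, we may also multiply them by rational numbers tending to $1$ so that $K_Y+\Delta_j\sim_\Q g^*D_j$. Uniform convergence is preserved because $E(\Delta_j)\le CA(E)$. We have $D_j\to0$. For $j\gg0$ the pair $(Y,\Delta_j)$ is klt outside $V$, hence over the generic point of $Z$.

Put $a_j=A_{\Delta_j}$. By the canonical bundle formula \cite[Theorem 0.2]{Am}, there is a resolution $\nu:Z_j\to Z$ with
$$
\nu^*D_j\sim_\Q K_{Z_j}+B_j+M_j,
$$
where $M_j$ is nef, $\nu_*B_j\ge0$, and $g_*a_j$ is the log discrepancy of the sub-pair $(Z_j,B_j)$. Let $H$ be ample on $Z$, and choose $F\ge0$ with $\nu^*H-F$ ample. For small rational $\eta>0$, take a general effective divisor $M'\sim_\Q M_j+\eta(\nu^*H-F)$ with very small coefficients. Then $\nu_*(B_j+M'+\eta F)$ defines a pair on $Z$ with log canonical class $D_j+\eta H$. Its log discrepancy is as uniformly close to $g_*a_j$ as we like. So for the first assertion it suffices to show that $g_*a_j\to g_*a$ uniformly.

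Put $a_\infty=a$, and let $D$ be an effective Cartier divisor containing $g(V)$. If $v$ extends $\ord_P$, then $v(\mc I_V)\le P(D)$. By \eqref{eq-coercive}, there are $j_0$ and $C_1$ such that
$$
\tfrac{\delta_0}8A(v)-C_1A'(P)\le a_j(v)\le C_1A(v)\qquad(j_0\le j\le\infty).
$$
The function $g_*a_{j_0}$ is bounded by a multiple of $A'$. So by the left inequality, every $P$ has an extension $v$ with $A(v)\le C_2A'(P)$. By the right inequality, $g_*a_j\le C_1C_2A'$ for $j_0\le j\le\infty$. By the left inequality again, all these infima may be taken over the extensions with $A(v)\le C_3A'(P)$, where $C_3$ is independent of $j$ and $P$. Therefore $|g_*a_j-g_*a|\le C_3\eta_jA'$.

Each component of $V$ is the center of divisors $E$ with $a(E)<\epsilon$, for every $\epsilon>0$. Such an $\ord_E$ restricts to $e\cdot\ord_P$ with $e\ge1$, and then $(g_*a)(P)<\epsilon$. Hence $g(V)\subseteq V_Z(g_*a)$. For the converse, take a klt pair $(Y,\Theta)$ with $K_Y+\Theta\sim_{\Q,Z}0$. By the canonical bundle formula, $g_*A_\Theta$ is the log discrepancy of a klt sub-pair, so $g_*A_\Theta\ge cA'$ with $c>0$. If $\Cent_ZP\not\subseteq g(V)$, then every extension $v$ satisfies $a(v)\ge\delta_0A(v)\ge c'A_\Theta(v)$, with $c'>0$ independent of $v$ and $P$. Thus $(g_*a)(P)\ge cc'A'(P)$, and $V_Z(g_*a)\subseteq g(V)$.
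\end{proof}

\begin{theorem}\label{thm-exc}
Let $(X,\Delta)$ be a pair with $-(K_X+\Delta)$ pseudoeffective. Suppose that $\pnklt(X,\Delta)$ is nonempty and that its inclusion in $X$ is not a chain equivalence. Then $(X,\Delta)$ is potentially lc, and for every $\epsilon>0$ there are $X\dashrightarrow Y\to Z$ and $S$ as in Theorem \ref{main2}.
\end{theorem}

\begin{proof}
The pair is potentially lc by Theorem \ref{thm-bij}. Call $(Y,a)$ \emph{bad} if $Y$ is $\Q$-factorial and klt, $a\ge0$ is a limit function on $Y$, the set $V_Y(a)$ is nonempty, and $V_Y(a)\hookrightarrow Y$ is not a chain equivalence.

\medskip
\emph{Step 1: a dlt modification $f:Y\to X$ gives a bad $(Y,\oA)$.}
Put $V=\pnklt(X,\Delta)=f(V_Y(\oA))$. If $(Y,\oA)$ were not bad, then $f^{-1}V\hookrightarrow Y$ would be a chain equivalence by Lemma \ref{lem-vertical}. Over $X\setminus V$ the pair $(X,\Delta)$ is klt, so $f$ is of Fano type there. Lemma \ref{lem-glue} would then contradict our assumption.

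\medskip
\emph{Step 2: reduction to a Mori fiber space whose base is dominated by $V_Y(a)$.}
Let $(Y,a)$ be bad. Then $K_Y$ is not pseudoeffective. Otherwise $K_Y\equiv0$, since $-K_Y$ is the limit of the classes of the $\Delta_j$. But some divisor $E$ has $A_Y(E)-a(E)>c>0$, so $E(\Delta_j)>c$ for $j\gg0$. In the limit, $-cE$ would be pseudoeffective on a resolution, which is impossible.

Run a $K_Y$-MMP ending with a Mori fiber space. Each step $\varphi:Y\dashrightarrow Y^+$ preserves badness. Indeed, on a common resolution, the difference between the pullbacks of $K_Y+\Delta_j$ and $K_{Y^+}+\varphi_*\Delta_j$ is an exceptional divisor over $Y^+$. It depends linearly on the numerical class of $K_Y+\Delta_j$, so it tends to zero. Thus $a$ is a limit function on $Y^+$. Both contractions of the step are birational and of Fano type, and $V_Y(a)$ and $V_{Y^+}(a)$ have the same image. So Lemma \ref{lem-vertical} shows that $(Y^+,a)$ is bad.

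We may thus assume that there is a Mori fiber space $g:Y\to Z$. Its base is $\Q$-factorial and klt. If $V_Y(a)$ does not dominate $Z$, then $(Z,g_*a)$ is bad by Lemmas \ref{lem-vertical} and \ref{lem-descent}, and we start again with it. The dimension drops each time. So we arrive at a composite $X\dashrightarrow Y$ of birational maps and Mori fiber spaces, a bad $(Y,a)$, and a Mori fiber space $g:Y\to Z$ with $g(V_Y(a))=Z$. By construction, $a(P)$ is the number $\oA(P)$ defined in the introduction.

\medskip
\emph{Step 3: the reduced divisor.}
We may assume that $\epsilon$ is small in terms of $\dim X$. For each component of $V_Y(a)$, take a witness $w_i$ and divisors $E_{ik}$ with $a(E_{ik})<\epsilon$ as in Lemma \ref{lem-witness}. Since $a\ge0$, for small $\eta>0$ and $j\gg0$ the pair $(Y,(1-\eta)\Delta_j)$ is klt. Its log canonical divisor is $g$-antiample, and its log discrepancies at the $E_{ik}$ are less than $\epsilon$.

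By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model $h:Y'\to Y$ extracting exactly those $E_{ik}$ that are exceptional over $Y$. Let $S'$ be the reduced divisor on $Y'$ formed by all the $E_{ik}$. Then $Y'\to Z$ is of Fano type, and there is a klt boundary
$$
\Theta'\ge(1-\epsilon)S'\qquad\text{with}\qquad K_{Y'}+\Theta'\sim_{\R,Z}0 .
$$
Let $t$ be the largest number for which $-(K_{Y'}+tS')$ is pseudoeffective over $Z$. It is finite because $S'$ dominates $Z$, and $t\ge1-\epsilon$.

We claim that $t\le1$. Suppose that $t>1$, and write $-(K_{Y'}+tS')\sim_{\R,Z}N\ge0$. Then $\Theta_1=h_*(tS'+N)$ satisfies $K_Y+\Theta_1\sim_{\R,Z}0$ and $A_{\Theta_1}(E_{ik})\le1-t<0$. Put $\Theta=(1-\eta')\Theta_1$ with $\eta'>0$ small. Then $-(K_Y+\Theta)$ is $g$-ample, and still $A_\Theta(E_{ik})<0$. Hence $A_\Theta(w_i)<0$ for all $i$. By Lemma \ref{lem-perturb} (2), $V_Y(a)\hookrightarrow Y$ is a chain equivalence, a contradiction.

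For $t'>t$, run a $-(K_{Y'}+t'S')$-MMP over $Z$. It ends with a contraction $Y''\to Z''$ of fiber type and relative Picard number one. Let $S''$ be the transform of $S'$. Over $Z''$, the divisor $K_{Y''}+t'S''$ is ample and $-(K_{Y''}+tS'')$ is nef. So $S''$ is ample over $Z''$, and
$$
K_{Y''}+t''S''\equiv_{Z''}0\qquad\text{for some }t''\in[t,t').
$$
Only finitely many such contractions occur, so $t''=t$ when $t'$ is close to $t$.

Since $K_{Y'}+\Theta'\sim_{\R,Z}0$, the transform of $(Y',\Theta')$ is klt. Hence $(Y'',(1-\epsilon)S'')$ is klt, and $Y''\to Z''$ is a Mori fiber space. As $\epsilon$ is small, the ACC for log canonical thresholds \cite[Theorem 1.1]{HMX} shows that $(Y'',S'')$ is lc. On a general fiber, $(Y'',tS'')$ restricts to an lc pair with numerically trivial log canonical divisor and with coefficient $t\in[1-\epsilon,1]$. By the global ACC \cite[Theorem 1.5]{HMX}, $t=1$. Thus $X\dashrightarrow Y''\to Z''$ and $S''$ have the required properties.
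\end{proof}

\end{document}
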